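\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CT}{\mathscr{C}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\mm}{\mathbf m}
\newcommand{\bG}{\mathbf G}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{definition}{Definition}

\title{Harmonic Manifolds and Thin Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csik\'os and Horv\'ath proved that a connected Riemannian manifold is harmonic if the volume of a thin tube about a geodesic segment is determined by the radius $r$ and the length of the segment. We show that in dimension $n$, it suffices to assume this up to an error $O(r^{2c_n})$, where $c_n$ is the $n$th Catalan number. If $n$ is odd, it even suffices to compare directions at the same point. The main step is a proof that the Ledger conditions of order at most $2c_n-n$ imply all the others. We obtain similar finite criteria in terms of the total mean curvature and the total scalar curvature of tubular hypersurfaces, and we show that in each dimension, an explicit finite number of odd Ledger conditions characterizes D'Atri spaces.
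\end{abstract}

\section{Introduction}

A Riemannian manifold is called (locally) harmonic if its volume density in normal coordinates is a function of the distance from the origin. Flat spaces and rank one symmetric spaces are harmonic. Z.~I.~Szab\'o \cite{Szabo} proved that there are no other compact simply connected examples, whereas E.~Damek and F.~Ricci \cite{DR} constructed non-compact ones that are not symmetric. Harmonic manifolds are classified in dimensions up to $5$, the last case being due to Y.~Nikolayevsky \cite{Nik}. Dimension $6$ is open; see C.~Connell and H.~M.~Shah \cite{CS} for recent work on it.

Expanding the volume density in powers of the radius turns harmonicity into an infinite sequence of curvature identities, the Ledger conditions \cite[Chapter 6]{Besse}. P.~Carpenter, A.~Gray, and T.~J.~Willmore \cite{CGW} asked about manifolds that satisfy only some of these conditions, and studied the question for symmetric spaces. In dimensions $2$ and $3$, the condition of order $2$ forces constant curvature. In dimensions $4$ and $5$, the conditions of order at most $6$ imply harmonicity; see Y.~Euh, J.~H.~Park, and K.~Sekigawa \cite[Section 5]{EPS}, who rely on \cite{Nik} in dimension $5$. These results are proved by classifying the solutions. For $n\geq 6$, we know of no earlier bound on the number of conditions that are needed.

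Harmonicity is also visible in the volumes of tubes. H.~Hotelling \cite{Hot} found that in Euclidean spaces and spheres, bending a curve does not change the volume of a thin tube about it. A.~Gray and L.~Vanhecke \cite{GV} proved the same for rank one symmetric spaces, and B.~Csik\'os and M.~Horv\'ath \cite{CH1} for all harmonic manifolds. In \cite{CH2}, Csik\'os and Horv\'ath established the converse, using only tubes about geodesic segments. They deduced characterizations by curvature integrals of tubular hypersurfaces, and the three-dimensional case of the total scalar curvature was studied later by Csik\'os, A.~Elnashar, and Horv\'ath \cite{CEH}. The proof in \cite{CH2} derives the Ledger conditions one at a time, so it uses the entire Taylor series of the tube volume. It also compares tubes located at different points.

Our goal is to weaken the hypothesis in both respects. Write $V_\gamma(r)$ for the volume of the tube of radius $r$ about a curve $\gamma$ of length $l_\gamma$, and let $c_n=\frac1{n+1}\binom{2n}{n}$. We prove that an $n$-dimensional manifold is harmonic as soon as there is a function $v$ such that
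\[
V_\gamma(r)=v(r)\,l_\gamma+O(r^{2c_n})
\]
for every geodesic segment $\gamma$ (Theorem \ref{thm:main}). Moreover, it is enough that the relevant Taylor coefficients of the volume per unit length be independent of the direction at each point, provided that one of them is constant when $n$ is even. The exponent $2c_n$ is optimal for surfaces, but not in general. Finding the optimal exponent is equivalent to finding the least sufficient number of Ledger conditions (Theorem \ref{thm:order}), and we do not solve that problem.

The proof builds on two earlier ideas. From \cite{CH2} we take the device of sliding a half-ball along a geodesic and inverting a cosine transform. We turn it into an exact volume formula valid in any Riemannian manifold, and we add a Schur-type lemma for Ledger conditions of every order. The second idea is due to Nikolayevsky \cite{Nik}, who separated the variables in a determinant of Jacobi fields to prove that the density of a harmonic manifold is an exponential polynomial. This separation does not need harmonicity. Our observation is that a kernel with separated variables is translation invariant once finitely many of its derivatives are constant along the diagonal.

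Section \ref{sec:prelim} fixes the notation and states the main theorems, which are proved in Section \ref{sec:proof}. Section \ref{sec:curv} treats curvature integrals of tubular hypersurfaces. In Section \ref{sec:datri}, the method is applied to D'Atri spaces.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,\langle\,,\rangle)$ is a connected smooth Riemannian manifold of dimension $n\geq2$, not necessarily complete. Let $B_p(r)\subset T_pM$ be the ball of radius $r$ about the origin, $S_p\subset T_pM$ the unit sphere, and $SM$ the unit sphere bundle. For $\bu\in S_p$, the subsets of $S_p$ and $B_p(r)$ defined by $\langle\bu,\bw\rangle\geq0$ are denoted by $S^+(\bu)$ and $B^+(r\bu)$, and those defined by $\langle\bu,\bw\rangle=0$ by $S^0(\bu)$ and $B^0(r\bu)$. We integrate over these sets with respect to their Euclidean measures. The volume of the unit ball of $\mathbb R^m$ is $\omega_m$.

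Let $\gamma_\bu$ be the geodesic with initial velocity $\bu$, and let $\Pi_t\colon T_pM\to T_{\gamma_\bu(t)}M$ be the parallel transport along it. For a smooth function $F$ on $SM$ or on an open subset of $TM$, put
\[
(\nabla_\bu F)(\bw)=\frac{\ud}{\ud t}F(\Pi_t\bw)\Big|_{t=0},\qquad
(\bG F)(\bu)=\frac{\ud}{\ud t}F(\gamma_\bu'(t))\Big|_{t=0}.
\]

The volume density function is $\theta(\bw)=|\det T_\bw\exp_p|$, where $\bw\in T_pM$. Taylor's formula defines smooth functions $a_i\colon SM\to\mathbb R$ by
\begin{equation}\label{eq:taylor}
\theta(r\bu)=\sum_{i=0}^k a_i(\bu)r^i+O(r^{k+1}).
\end{equation}
They satisfy $a_i(-\bu)=(-1)^ia_i(\bu)$, and the first three are $a_0=1$, $a_1=0$, and $a_2(\bu)=-\frac16\Ric(\bu,\bu)$. The manifold is \emph{harmonic} if $\theta(\bw)$ is a function of $\|\bw\|$ near the zero section. Following \cite{CH2}, we call $M$ \emph{harmonic up to order $k$} if $a_0,\dots,a_k$ are constant on $SM$. This is equivalent to the Ledger conditions of order at most $k$, which make the same requirement on the coefficients of $\ln\theta$.

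By a \emph{curve} we mean a smooth injective unit speed curve $\gamma\colon[a,b]\to M$. Its covariant acceleration is $\gamma''$. The tube of radius $r$ about $\gamma$ is the exponential image of the set of vectors normal to $\gamma$ of length at most $r$. We always take $r$ so small that $\exp$ embeds this set. Error terms refer to the limit $r\to0$ for a fixed curve, and no uniformity in the curve is required.

\begin{theorem}[Csik\'os and Horv\'ath \cite{CH1,CH2}]\label{thm:CH}
If $M$ is harmonic, then there is a function $v$ with $V_\gamma(r)=v(r)l_\gamma$ for every curve $\gamma$ and all small $r$. If such an identity holds for all geodesic segments, then $M$ is harmonic.
\end{theorem}

We consider two weaker versions of this identity.

\begin{definition}
The manifold has the \emph{tube property up to order $k$} if there is a function $v$ such that every curve $\gamma$ satisfies
\begin{equation}\label{eq:tube}
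V_\gamma(r)=v(r)l_\gamma+O(r^{n+k}).
\end{equation}
It has the \emph{pointwise tube property up to order $k$} if there are continuous functions $f_0,\dots,f_k\colon M\to\mathbb R$ such that every curve $\gamma\colon[a,b]\to M$ satisfies
\begin{equation}\label{eq:pointwise}
V_\gamma(r)=\sum_{j=0}^k r^{n-1+j}\int_a^b f_j(\gamma(t))\id t+O(r^{n+k}).
\end{equation}
We add the words \emph{for geodesics} if the equation is required for geodesic segments only.
\end{definition}

For the rest of the paper, set
\[
c_n=\frac1{n+1}\binom{2n}{n},\qquad N=2c_n-n.
\]
Note that $N\geq n$, and that $N\geq n+2$ for $n\geq3$. Our main result strengthens the second half of Theorem~\ref{thm:CH}.

\begin{theorem}\label{thm:main}
For a connected Riemannian manifold $M$ of dimension $n\geq2$, the following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $M$ is harmonic;
\item[\emph{(ii)}] $M$ is harmonic up to order $N$;
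\item[\emph{(iii)}] $M$ has the tube property for geodesics up to order $N$, that is, with error $O(r^{2c_n})$;
\item[\emph{(iv)}] $M$ has the pointwise tube property for geodesics up to order $N$, and if $n$ is even, then the function $f_n$ is constant.
\end{itemize}
If $n\geq3$, then these are also equivalent to
\begin{itemize}
\item[\emph{(v)}] $M$ has the pointwise tube property up to order $N$.
\end{itemize}
\end{theorem}

The passage between tubes and Ledger conditions works at each order separately.

\begin{theorem}\label{thm:order}
For every $k\geq0$, the following are equivalent:
\begin{itemize}
\item[\emph{(a)}] $M$ is harmonic up to order $k$;
\item[\emph{(b)}] $M$ has the tube property up to order $k$;
\item[\emph{(c)}] $M$ has the tube property for geodesics up to order $k$;
\item[\emph{(d)}] $M$ has the pointwise tube property for geodesics up to order $k$, and if $n$ is even and $n\leq k$, then $f_n$ is constant.
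\end{itemize}
\end{theorem}

The implication (c)$\Rightarrow$(a) is essentially contained in the induction of \cite[Section 3]{CH2}. What is new in Theorem \ref{thm:order} is that (d) suffices.

We shall use three known facts. First, an Einstein metric is real analytic in normal coordinates. For $n\geq3$, this is a theorem of D.~DeTurck and J.~Kazdan \cite{DK}. For $n=2$, we use it only for metrics of constant curvature. Second, the cosine transform
\[
(\CT f)(\bu)=\int_{S_p}|\langle\bu,\bw\rangle|f(\bw)\id\bw
\]
is injective on even continuous functions, and $\CT1=2\omega_{n-1}$ \cite[Proposition 3.4.10 and Lemma 3.4.5]{Groemer}. Third, the density has the symmetry $\theta(r\bu)=\theta(-r\gamma_\bu'(r))$ \cite[Lemma 6.12]{Besse}. The following consequence of this symmetry goes back to L.~Vanhecke \cite{Van}; see also \cite[Lemma 2]{CH2}.

\begin{lemma}\label{le:odd}
Let $k$ be even. If $\bG a_i=0$ for all $i<k$, then $2a_{k+1}=\bG a_k$. In particular, $a_{k+1}=0$ if $M$ is harmonic up to order $k$.
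\end{lemma}

\begin{proof}
Comparing the coefficients of $r^{k+1}$ in $\theta(r\bu)=\theta(-r\gamma_\bu'(r))$ gives
\[
a_{k+1}=\sum_{i=0}^{k+1}\frac{(-1)^i}{(k+1-i)!}\,\bG^{k+1-i}a_i=\bG a_k-a_{k+1}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:order}}\label{sec:proof}

We begin by expressing the volume of a tube in terms of $\theta$ alone.

\begin{lemma}\label{le:formula}
For $\bu\in S_p$ and $0<r<\inj(p)$, set
\[
v(\bu,r)=r^{n-1}\int_{S^+(\bu)}\langle\bu,\bw\rangle\theta(r\bw)\id\bw-\int_{B^+(r\bu)}\nabla_\bu\theta\id\bw,
\qquad
\mm(\bu,r)=\int_{B^0(r\bu)}\theta(\bw)\,\bw\id\bw.
\]
Then for every curve $\gamma\colon[a,b]\to M$ and all small $r$,
\begin{equation}\label{eq:formula}
V_\gamma(r)=\int_a^b\Big(v(\gamma'(t),r)-\big\langle\gamma''(t),\mm(\gamma'(t),r)\big\rangle\Big)\id t.
\end{equation}
Furthermore,
\begin{equation}\label{eq:ball}
\int_{B_p(r)}\nabla_\bu\theta\id\bw=r^{n-1}\int_{S_p}\langle\bu,\bw\rangle\theta(r\bw)\id\bw.
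\end{equation}
\end{lemma}

\begin{proof}
Consider the maps $F_t=\exp_{\gamma_\bu(t)}\circ\,\Pi_t$ on a neighborhood of $B_p(r)$. Define a vector field $Z_\bu$ on this neighborhood by
\[
T_\bw\exp_p(Z_\bu(\bw))=\frac{\ud}{\ud t}F_t(\bw)\Big|_{t=0}.
\]
The right hand side is $J(1)$, where $J$ is the Jacobi field along $\gamma_\bw$ with $J(0)=\bu$ and $J'(0)=\mathbf 0$. The function $\langle J,\gamma_\bw'\rangle$ is affine and has zero derivative at $0$, so the Gauss lemma gives
\begin{equation}\label{eq:gauss}
\langle Z_\bu(\bw),\bw\rangle=\langle J(1),\gamma_\bw'(1)\rangle=\langle\bu,\bw\rangle.
\end{equation}
The pull-back of the Riemannian volume by $F_t$ is $\theta(\Pi_t\bw)\id\bw$. Its derivative at $t=0$ is the Lie derivative of $\theta\id\bw$ along $Z_\bu$. Hence
\[
\nabla_\bu\theta=\operatorname{div}(\theta Z_\bu),
\]
where the divergence is that of the Euclidean space $T_pM$. Apply the divergence theorem, and evaluate the flux through the spherical part of the boundary by \eqref{eq:gauss}. On $B_p(r)$, this gives \eqref{eq:ball}. On $B^+(r\bu)$, whose flat face has outer normal $-\bu$, it gives
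\begin{equation}\label{eq:disk}
v(\bu,r)=\int_{B^0(r\bu)}\theta(\bw)\langle Z_\bu(\bw),\bu\rangle\id\bw.
\end{equation}

Now choose an orthonormal frame $E_1,\dots,E_{n-1}$ of the normal bundle of $\gamma$ that is parallel for the normal connection. Then $E_i'=-\langle\gamma'',E_i\rangle\gamma'$. Parameterize the tube by
\[
(t,x)\mapsto\exp_{\gamma(t)}\Big(\sum_i x_iE_i(t)\Big),\qquad t\in[a,b],\quad\|x\|\leq r.
\]
Fix $(t,x)$, and write $p=\gamma(t)$, $\bu=\gamma'(t)$, and $\bw=\sum_i x_iE_i(t)$. The partial derivative with respect to $t$ is the value at $1$ of the Jacobi field along $\gamma_\bw$ with initial value $\bu$ and initial derivative $-\langle\gamma'',\bw\rangle\bu$. Therefore the partial derivatives of the parameterization are the images under $T_\bw\exp_p$ of
\[
Z_\bu(\bw)-\langle\gamma'',\bw\rangle\bu,\quad E_1,\quad\dots,\quad E_{n-1}.
\]
The Jacobian is thus $\theta(\bw)\big(\langle Z_\bu(\bw),\bu\rangle-\langle\gamma'',\bw\rangle\big)$. It is positive for small $r$, because $Z_\bu(\mathbf 0)=\bu$. Integrating it and using \eqref{eq:disk}, we obtain \eqref{eq:formula}.
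\end{proof}

Rescaling the domains of integration shows that $V_\gamma$ is a smooth function of $r$ up to $r=0$. Inserting \eqref{eq:taylor} into \eqref{eq:formula}, we get
\begin{equation}\label{eq:expansion}
V_\gamma(r)=\sum_{j=0}^k r^{n-1+j}\int_a^b\Big(v_j(\gamma')-\langle\gamma'',\mm_j(\gamma')\rangle\Big)\id t+O(r^{n+k}),
\end{equation}
where, with the convention $a_{-1}=0$,
\begin{align}
v_j(\bu)&=\int_{S^+(\bu)}\Big(\langle\bu,\bw\rangle a_j(\bw)-\frac{(\nabla_\bu a_{j-1})(\bw)}{n+j-1}\Big)\id\bw,\label{eq:vj}\\
\mm_j(\bu)&=\frac1{n+j-1}\int_{S^0(\bu)}a_{j-1}(\bw)\,\bw\id\bw.\label{eq:mj}
\end{align}
Compare \eqref{eq:expansion} with \eqref{eq:pointwise} on arbitrarily short segments. The pointwise tube property for geodesics up to order $k$ then says exactly that
\begin{equation}\label{eq:isotropy}
v_j(\bu)=f_j(p)\qquad\text{for all }p\in M,\ \bu\in S_p,\ j\leq k.
\end{equation}
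The vector $\mm_j(\bu)$ is orthogonal to $\bu$, and every vector orthogonal to $\bu$ is the acceleration of some curve with velocity $\bu$. So if \eqref{eq:pointwise} holds for all curves, then we also have $\mm_j=\mathbf 0$ for $j\leq k$.

The next lemma is of Schur type. For $j=2$, it amounts to the constancy of the Einstein factor in dimensions $n\neq2$. For $j=4$, it amounts to the known constancy of $\|R\|^2$ on $2$-stein manifolds of dimension $n\neq4$ (see \cite[Section 5]{EPS}).

\begin{lemma}\label{le:schur}
Let $j\geq2$ be even, and let $M$ be harmonic up to order $j-1$. Suppose that there is a function $f\colon M\to\mathbb R$ with $v_j=\omega_{n-1}f(p)$ on each sphere $S_p$. Then
\[
a_j(\bw)=f(p)\quad\text{and}\quad a_{j+1}(\bw)=\tfrac12\,\ud f(\bw)\qquad\text{for }\bw\in S_p.
\]
If $j\neq n$, then $f$ is constant.
\end{lemma}

\begin{proof}
Since $a_{j-1}=0$ and $a_j$ is even, \eqref{eq:vj} reads $v_j=\frac12\CT a_j$ on $S_p$. Hence $\CT(a_j-f(p))=0$, and so $a_j=f(p)$ on $S_p$. In particular, $f$ is smooth. The formula for $a_{j+1}$ follows from Lemma \ref{le:odd}.

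The coefficients of $r^{n+j}$ on the two sides of \eqref{eq:ball} give
\[
\frac1{n+j}\int_{S_p}\nabla_\bu a_j\id\bw=\int_{S_p}\langle\bu,\bw\rangle a_{j+1}(\bw)\id\bw.
\]
The left hand side equals $\frac{n\omega_n}{n+j}\,\ud f(\bu)$, and the right hand side equals $\frac{\omega_n}2\,\ud f(\bu)$. Thus $(n-j)\,\ud f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
If (a) holds, then \eqref{eq:vj} and \eqref{eq:mj} show that $v_j=\omega_{n-1}a_j$ is constant and $\mm_j=\mathbf 0$ for $j\leq k$. By \eqref{eq:expansion}, this proves (b), and (b) contains (c).

Assume (c). Applying \eqref{eq:expansion} to one geodesic segment, we see that $v(r)$ is a linear combination of $r^{n-1},\dots,r^{n-1+k}$ up to an error $O(r^{n+k})$. Hence (d) holds with constant functions $f_j$.

Assume (d). We show by induction on $j\leq k$ that $a_j$ is constant, starting from $a_0=1$. If $j$ is odd, then $a_j=0$ by Lemma \ref{le:odd}. If $j$ is even, then \eqref{eq:isotropy} and Lemma \ref{le:schur} give $a_j=f_j/\omega_{n-1}$. This function is constant by the same lemma if $j\neq n$, and by assumption if $j=n$.
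\end{proof}

We turn to the proof that finitely many Ledger conditions suffice. Put $d=n-1$. Let $\gamma\colon I\to M$ be a unit speed geodesic defined on an open interval, and let $E_1,\dots,E_d$ be a parallel orthonormal frame of its normal bundle. For $s\in I$, let $Y_i^s$ be the Jacobi field with $Y_i^s(s)=\mathbf 0$ and $(Y_i^s)'(s)=E_i(s)$. Define
\[
\Theta_\gamma(s,t)=\det\big(\langle Y_i^s(t),E_j(t)\rangle\big)_{i,j=1}^d\qquad(s,t\in I).
\]
Since $Y_i^s(s+r)=T_{r\gamma'(s)}\exp_{\gamma(s)}(rE_i(s))$, we have
\begin{equation}\label{eq:Theta}
\Theta_\gamma(s,s+r)=r^{d}\,\theta(r\gamma'(s))\qquad\text{for }|r|<\inj(\gamma(s)).
\end{equation}
The following lemma is the separation of variables behind Nikolayevsky's theorem \cite{Nik}, stated for an arbitrary manifold and with a count of the terms.

\begin{lemma}\label{le:rank}
There are functions $\phi_\alpha,\psi_\alpha\colon I\to\mathbb R$, real analytic if the metric is real analytic, such that
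\[
\Theta_\gamma(s,t)=\sum_{\alpha=1}^{c_n}\phi_\alpha(s)\psi_\alpha(t).
\]
Moreover, $\Theta_\gamma(t,s)=(-1)^d\,\Theta_\gamma(s,t)$.
\end{lemma}

\begin{proof}
The normal Jacobi fields along $\gamma$ form a vector space $\mathcal J$ of dimension $2d$. The expression $\Omega(J_1,J_2)=\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle$ is constant along $\gamma$ and defines a symplectic form on $\mathcal J$. Evaluating it at the parameter $t$, we find $\Omega(Y_j^t,Y_i^s)=\langle Y_i^s(t),E_j(t)\rangle$. Hence
\[
\Theta_\gamma(s,t)=\det\big(\Omega(Y_j^t,Y_i^s)\big)=\widehat\Omega\big(\Lambda(t),\Lambda(s)\big),\qquad\Lambda(s)=Y_1^s\wedge\dots\wedge Y_d^s,
\]
where $\widehat\Omega$ is the bilinear form induced by $\Omega$ on $\bigwedge^d\mathcal J$. The last assertion of the lemma follows, as $\Omega$ is skew-symmetric.

Since $\Omega(Y_i^s,Y_j^s)=0$ for all $i,j$, the vector $\Lambda(s)$ belongs to the kernel $P$ of the contraction $\bigwedge^d\mathcal J\to\bigwedge^{d-2}\mathcal J$ with $\Omega$. (The target is $0$ if $d=1$.) This contraction is surjective by the Lefschetz decomposition of the exterior algebra \cite[Proposition 1.2.30]{Huy}. Therefore
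\[
\dim P=\binom{2d}{d}-\binom{2d}{d-2}=c_{d+1}=c_n.
\]
Expand $\Lambda(s)=\sum_\alpha\phi_\alpha(s)\xi_\alpha$ in a basis $(\xi_\alpha)$ of $P$, and put $\psi_\alpha(t)=\widehat\Omega(\Lambda(t),\xi_\alpha)$. If the metric is analytic, then the isomorphism $J\mapsto(J(s),J'(s))$ and its inverse depend analytically on $s$. So $\Lambda$ is analytic in that case.
\end{proof}

By an \emph{exponential polynomial of order at most $m$} we mean a function $E\colon\mathbb R\to\mathbb R$ that satisfies $Q(\ud/\ud r)E=0$ for some monic real polynomial $Q$ of degree at most $m$. It is classical that the smooth solutions of Levi-Civita's functional equation $E(t-s)=\sum_\alpha\phi_\alpha(s)\psi_\alpha(t)$ are exponential polynomials. We need a version in which the equation is assumed only to a finite order along the diagonal. Its proof uses a Hankel system, as in Prony's method.

\begin{lemma}\label{le:rigidity}
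Let $K(s,t)=\sum_{\alpha=1}^m\phi_\alpha(s)\psi_\alpha(t)$, where the functions $\phi_\alpha,\psi_\alpha$ are real analytic on an open interval $I$. Suppose that the numbers
\[
b_j=\partial_t^jK(s,t)\big|_{t=s},\qquad0\leq j\leq2m-1,
\]
do not depend on $s$. Then $K(s,t)=E(t-s)$ for an exponential polynomial $E$ of order at most $m$, and $E$ is determined by $b_0,\dots,b_{2m-1}$.
\end{lemma}

\begin{proof}
Put $K_{ij}(s)=\partial_s^i\partial_t^jK(s,t)|_{t=s}$. The chain rule gives $K_{i+1,j}=K_{ij}'-K_{i,j+1}$. By induction on $i$, it follows that
\begin{equation}\label{eq:hankel}
K_{ij}(s)=(-1)^ib_{i+j}\qquad\text{whenever }i+j\leq2m-1.
\end{equation}

If $K=0$, take $E=0$. Otherwise, choose a representation of $K$ of the given form with the least possible number $\mu\leq m$ of terms. Then $\phi_1,\dots,\phi_\mu$ are linearly independent, and so are $\psi_1,\dots,\psi_\mu$. The Wronskian of linearly independent analytic functions is not identically zero. So there is an open interval $I_0\subseteq I$ on which both matrices
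\[
\Phi=\big(\phi_\alpha^{(i)}\big),\qquad\Psi=\big(\psi_\alpha^{(i)}\big)\qquad(0\leq i<\mu,\ 1\leq\alpha\leq\mu)
\]
are invertible. As $\Psi$ is invertible, there are unique functions $\beta_0,\dots,\beta_{\mu-1}$ on $I_0$ such that
\begin{equation}\label{eq:ode}
\psi_\alpha^{(\mu)}=\sum_{j=0}^{\mu-1}\beta_j\psi_\alpha^{(j)}\qquad(1\leq\alpha\leq\mu).
\end{equation}
Multiplying by $\phi_\alpha^{(i)}$ and summing over $\alpha$ yields
\[
K_{i\mu}=\sum_{j=0}^{\mu-1}K_{ij}\beta_j\qquad(0\leq i<\mu).
\]
The matrix of this linear system for the $\beta_j$ is $\Phi\Psi^{\mathsf T}$, which is invertible. Every $K_{ij}$ occurring in the system has $i+j\leq2\mu-1$, so it is constant by \eqref{eq:hankel}. Consequently the $\beta_j$ are constants. By analyticity, \eqref{eq:ode} holds with these constants on all of $I$.

Thus, for each $s\in I$, the function $t\mapsto K(s,t)$ solves $y^{(\mu)}=\sum_j\beta_jy^{(j)}$ with the initial values $y^{(j)}(s)=b_j$, $j<\mu$. If $E$ is the solution with the same initial values at $0$, then $K(s,t)=E(t-s)$.

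Finally, $E^{(j)}(0)=b_j$ for all $j\leq2m-1$. The difference of two exponential polynomials of order at most $m$ has order at most $2m$. It therefore vanishes if its derivatives of orders $0,\dots,2m-1$ vanish at $0$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (ii), (iii), and (iv) are equivalent by Theorem \ref{thm:order}, and (i) clearly implies (ii).

(ii)$\Rightarrow$(i). Since $N\geq2$, the function $\Ric(\bu,\bu)=-6a_2(\bu)$ is constant, so the metric is real analytic. Let $\gamma$ be a maximal unit speed geodesic. By \eqref{eq:Theta},
\begin{equation}\label{eq:diagonal}
\partial_t^j\Theta_\gamma(s,t)\big|_{t=s}=
\begin{cases}
0&\text{if }j<d,\\
j!\,a_{j-d}(\gamma'(s))&\text{if }j\geq d.
\end{cases}
\end{equation}
If $j\leq2c_n-1$, then $j-d\leq N$, so this number depends neither on $s$ nor on $\gamma$. By Lemmas \ref{le:rank} and \ref{le:rigidity} with $m=c_n$, we have $\Theta_\gamma(s,t)=E(t-s)$, and the function $E$ is the same for all $\gamma$. Now \eqref{eq:Theta} gives $\theta(r\bu)=E(r)/r^d$ for all $\bu\in S_p$ and $0<r<\inj(p)$. Hence $M$ is harmonic.

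(ii)$\Rightarrow$(v). As in the proof of Theorem \ref{thm:order}, $v_j$ is constant and $\mm_j=\mathbf 0$ for $j\leq N$. So (v) follows from \eqref{eq:expansion}.

(v)$\Rightarrow$(iv) for $n\geq3$. We may assume that $n$ is even. Theorem \ref{thm:order} with $k=n-1$ shows that $M$ is harmonic up to order $n-1$. Lemma \ref{le:schur} then gives $a_{n+1}(\bw)=\ud f_n(\bw)/(2\omega_{n-1})$. Substituting this into \eqref{eq:mj}, we obtain
\[
\mm_{n+2}(\bu)=\frac{\operatorname{grad}f_n-\langle\operatorname{grad}f_n,\bu\rangle\bu}{2(2n+1)}.
\]
Since $n+2\leq N$, condition (v) forces $\mm_{n+2}(\bu)=\mathbf 0$ for every $\bu\in SM$. Hence $\operatorname{grad}f_n=\mathbf 0$.
\end{proof}

In particular, the failure of harmonicity is detected by every single radius below a threshold depending on the manifold, and the order of the discrepancy is bounded in terms of the dimension.

\begin{corollary}\label{cor:gap}
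If $M$ is not harmonic, then there are geodesic segments $\gamma_1,\gamma_2$ of equal length, a number $c>0$, and an even integer $j$ with $2\leq j\leq N$ such that
\[
V_{\gamma_1}(r)-V_{\gamma_2}(r)=c\,r^{n-1+j}+O(r^{n+j}).
\]
If $n$ is odd, the two segments can be chosen to start at the same point.
\end{corollary}

\begin{proof}
Let $a_j$ be the first non-constant coefficient of $\theta$. Then $j\leq N$ by Theorem \ref{thm:main}, and $j$ is even by Lemma \ref{le:odd}. The functions $v_0,\dots,v_{j-1}$ are constant. By Lemma \ref{le:schur}, there are unit vectors with $v_j(\bu_1)>v_j(\bu_2)$, and if $j\neq n$, they can be found in the same tangent space. Apply \eqref{eq:expansion} to the restrictions of $\gamma_{\bu_1}$ and $\gamma_{\bu_2}$ to a short interval $[0,l]$.
\end{proof}

\begin{rem}
Let $k(n)$ be the least order such that every $n$-manifold harmonic up to order $k(n)$ is harmonic. We have proved that $k(n)\leq2c_n-n$. By Theorem \ref{thm:order}, the least integer exponent that can replace $2c_n$ in Theorem \ref{thm:main}(iii) is exactly $n+k(n)$. Every manifold is harmonic up to order $1$, so $k(2)=k(3)=2$. By \cite[Section 5]{EPS}, $k(4)$ and $k(5)$ are at most $6$. Thus our bound is attained for $n=2$, but not for $n=3,4,5$.

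Symmetric spaces of higher rank, which are not harmonic unless they are flat \cite{Ledger}, give lower bounds; compare \cite{CGW}. On the compact group $E_8$, the functions $a_i$ are restrictions of invariant homogeneous polynomials on the Lie algebra. In degrees below $8$, these are polynomials in the Killing form, so $k(248)\geq8$. We do not know whether $k(n)$ is bounded, or even whether it grows at most polynomially.
\end{rem}

\begin{rem}
The condition on $f_n$ cannot be removed from Theorem \ref{thm:order}, since $v_2=-\kappa/3$ on every surface with Gaussian curvature $\kappa$. For surfaces, however, it follows from the pointwise tube property for geodesics up to order $6$. To see this, let $\mathbf e$ be a unit vector orthogonal to $\bu$, and write $\kappa_i=(\kappa\circ\gamma_{\mathbf e})^{(i)}(0)$. In Fermi coordinates, $v(\bu,r)=\int_{-r}^ry(s)\id s$, where $y''+(\kappa\circ\gamma_{\mathbf e})y=0$, $y(0)=1$, and $y'(0)=0$. Differentiating this equation gives
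\[
y^{(4)}(0)=\kappa_0^2-\kappa_2,\qquad y^{(6)}(0)=-\kappa_4+7\kappa_0\kappa_2+4\kappa_1^2-\kappa_0^3.
\]
By \eqref{eq:isotropy}, both numbers are independent of $\mathbf e\in S_p$. The first then gives $\nabla^2\kappa=\lambda\langle\,,\rangle$ for some function $\lambda$, and taking the divergence yields $\ud\lambda=-\kappa\,\ud\kappa$. Hence $\kappa_4=-\kappa_1^2-\kappa_0\lambda$, and $y^{(6)}(0)=5\kappa_1^2+8\kappa_0\lambda-\kappa_0^3$. So $\ud\kappa(\mathbf e)^2$ is independent of $\mathbf e$, which forces $\ud\kappa=0$.

For even $n\geq4$, we have not been able to decide whether the pointwise tube property for geodesics, assumed to all orders, makes $f_n$ constant.
\end{rem}

\section{Curvature integrals of thin tubular hypersurfaces}\label{sec:curv}

The tubular hypersurface $\mathcal P(\gamma,r)$ is the exponential image of the set of vectors of length $r$ normal to $\gamma$. Let $\nu$ be its outer unit normal. Denote its volume, total mean curvature, and total scalar curvature by $A_\gamma(r)$, $H_\gamma(r)$, and $T_\gamma(r)$, and let $\tau$ be the scalar curvature of $M$. With the conventions of \cite[Section 4]{CH2}, the Steiner formula of E.~Abbena, A.~Gray, and L.~Vanhecke \cite[Theorem 3.5]{AGV} gives
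\begin{equation}\label{eq:steiner}
A_\gamma=V_\gamma',\qquad H_\gamma=-\frac{V_\gamma''}{n-1},\qquad
T_\gamma=V_\gamma'''+\int_{\mathcal P(\gamma,r)}\big(\tau-\Ric(\nu,\nu)\big).
\end{equation}
These identities lead to finite order versions of the characterizations in \cite[Section 4]{CH2}.

\begin{theorem}\label{thm:curv}
Each of the following conditions, required for all geodesic segments $\gamma$ with some function $h$ independent of $\gamma$, is equivalent to the harmonicity of $M$. In \emph{(iii)}, we assume that $n\geq4$.
\begin{itemize}
\item[\emph{(i)}] $A_\gamma(r)=h(r)l_\gamma+O(r^{2c_n-1})$.
\item[\emph{(ii)}] $H_\gamma(r)=h(r)l_\gamma+O(r^{2c_n-2})$.
\item[\emph{(iii)}] $T_\gamma(r)=h(r)l_\gamma+O(r^{2c_n-3})$.
\end{itemize}
\end{theorem}

\begin{proof}
A harmonic manifold is Einstein, so by Theorem \ref{thm:CH} and \eqref{eq:steiner}, it satisfies all three conditions without error terms.

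For the converse, let $\bar v_j$ be the mean value of $v_j(\gamma')$ over the geodesic segment $\gamma$. By \eqref{eq:expansion} and Theorem \ref{thm:main}, it is enough to show that $\bar v_1,\dots,\bar v_N$ do not depend on $\gamma$. Since $V_\gamma$ is smooth up to $r=0$, its Taylor expansion may be differentiated term by term. For $j\geq1$, the coefficient of $r^{n-2+j}$ in $A_\gamma/l_\gamma$ and that of $r^{n-3+j}$ in $H_\gamma/l_\gamma$ are fixed non-zero multiples of $\bar v_j$. This settles (i) and (ii).

In case (iii), we first show that $M$ is Einstein, as in \cite{CH2}. By a formula of L.~Gheysens and L.~Vanhecke \cite[Theorem 5.1]{GhV}, the coefficient of $r^{n-2}$ in $T_\gamma(r)$ is
\[
-\frac{(n-3)\omega_{n-1}}6\int_a^b\big((n-4)\tau+(n+2)\Ric(\gamma',\gamma')\big)\id t.
\]
As $n-2<2c_n-3$, the function $(n-4)\tau+(n+2)\Ric(\bu,\bu)$ is constant on $SM$. Hence $\rho=\Ric(\bu,\bu)$ depends only on the base point, and the same function equals $(n-1)(n-2)\rho$. So $\rho$ is constant, and \eqref{eq:steiner} becomes $T_\gamma=V_\gamma'''+(n-1)\rho V_\gamma'$. The coefficient of $r^{n-4+j}$ in $T_\gamma/l_\gamma$ is therefore
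\[
(n-3+j)\Big((n-1+j)(n-2+j)\,\bar v_j+(n-1)\rho\,\bar v_{j-2}\Big),
\]
where $\bar v_{-2}=\bar v_{-1}=0$. By (iii), it is independent of $\gamma$ for $j\leq N$. Induction on $j$ shows that the same is true of $\bar v_j$.
\end{proof}

The restriction in (iii) cannot be relaxed to $n\geq 3$, because $T_\gamma$ vanishes in every three-dimensional D'Atri space \cite[Theorem 4.1]{CEH}, and such a space need not be harmonic.

\section{Finite order characterizations of D'Atri spaces}\label{sec:datri}

A manifold is a D'Atri space if its local geodesic symmetries preserve volume, that is, if $\theta$ is even near the zero section. This is equivalent to the vanishing of all odd coefficients $a_j$, known as the odd Ledger conditions. H.~Pedersen and P.~Tod \cite{PT} proved that $a_3=0$ suffices in dimension $3$. Lemma \ref{le:rigidity} gives a finite criterion in every dimension, which sharpens the characterizations in \cite[Section 5]{CH2}.

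\begin{theorem}\label{thm:datri}
For a connected Riemannian manifold $M$ of dimension $n\geq2$, the following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $M$ is a D'Atri space;
\item[\emph{(ii)}] for each $\bu\in SM$, the volumes of the geodesic half-balls $\exp(B^+(r\bu))$ and $\exp(B^+(-r\bu))$ differ by $O(r^{2c_n+2})$;
\item[\emph{(iii)}] $a_j=0$ for all odd $j\leq N+1$;
\item[\emph{(iv)}] $\bG a_j=0$ for all $j\leq N$.
\end{itemize}
If these hold, then for each $\bu\in SM$, the function $r^{n-1}\theta(r\bu)$ agrees near $r=0$ with an exponential polynomial of order at most $c_n$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The geodesic symmetry interchanges the two half-balls.

(ii)$\Rightarrow$(iii). For odd $j$, the coefficient of $r^{n+j}$ in the difference of the two volumes is
\[
\frac2{n+j}\int_{S^+(\bu)}a_j(\bw)\id\bw.
\]
It vanishes for all $\bu$ if $j\leq N+1$. A continuous odd function whose integral over every hemisphere is zero must vanish \cite[Proposition 3.4.11]{Groemer}.

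(iii)$\Rightarrow$(iv). We use induction on $j$. For odd $j\leq N$, we have $a_j=0$. For even $j\leq N$, Lemma \ref{le:odd} gives $\bG a_j=2a_{j+1}=0$.

(iv)$\Rightarrow$(i). The equation $\bG a_2=0$ says that $(\nabla_\bu\Ric)(\bu,\bu)=0$ for all $\bu$. By a theorem of Szab\'o \cite[Chapter 2, Theorem 1.1]{Szabo2}, a metric with this property is real analytic. (For $n=2$, it has constant curvature.) Let $\gamma$ be a maximal unit speed geodesic with $\gamma'(0)=\bu$. By (iv), the derivatives \eqref{eq:diagonal} are independent of $s$ for $j\leq2c_n-1$. Lemmas \ref{le:rank} and \ref{le:rigidity} give $\Theta_\gamma(s,t)=E_\gamma(t-s)$, where $E_\gamma$ is an exponential polynomial of order at most $c_n$. The symmetry in Lemma \ref{le:rank} becomes $E_\gamma(-r)=(-1)^dE_\gamma(r)$. By \eqref{eq:Theta}, $\theta(r\bu)=E_\gamma(r)/r^d$ is an even function of $r$ for $0<|r|<\inj(\gamma(0))$. This proves (i) and the last assertion.
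\end{proof}

\end{document}
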